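\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qc}{\mathbb{Q}^{\operatorname{cyc}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
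\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corollary}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Definition}[Th]{Definition}
\newtheorem{Conjecture}[Th]{Conjecture}
\newtheorem*{mainthm}{Theorem}

\begin{document}

\title{Statistics for ranks of elliptic curves in cyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_{/\Q}$ be an elliptic curve with full rational $2$-torsion and no rational cyclic subgroup of order $4$. For every odd prime $p$, we prove that a positive proportion of the quadratic twists of $E$ acquire no new point in the cyclotomic $\Z_p$-extension of $\Q$. For the congruent number curve, the upper density of such twists tends to $1$ with $p$, and for a positive proportion of twists Rohrlich's non-vanishing theorem has no exceptional character in this tower.
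\end{abstract}

\maketitle

\section{Introduction}

B.~Mazur developed the Iwasawa theory of elliptic curves in order to understand how Mordell--Weil groups grow in towers of number fields \cite{Maz}. Let $p$ be an odd prime and $\Qc$ the cyclotomic $\Z_p$-extension of $\Q$. For an elliptic curve $E_{/\Q}$, the group $E(\Qc)$ is finitely generated, by theorems of K.~Kato \cite{Kato} and D.~Rohrlich \cite{Roh}. These theorems allow the rank to jump in finitely many layers, and they do not say whether it usually does.

D.~Kundu and A.~Ray \cite{KR} studied Iwasawa invariants as the curve varies and $p$ stays fixed. They expect a positive proportion of curves of rank $0$ to have trivial $p$-primary Selmer group over $\Qc$. They also conjecture that this proportion, measured by upper density, tends to $1$ as $p\to\infty$. The Diophantine content of these predictions is that $E(\Qc)$ is finite equally often. The lower bounds in \cite{KR} involve the density of curves for which $p$ divides $\#\Sha(E/\Q)$, and this density is unknown. For $p=3$ and $p=5$, one can appeal to the Selmer averages of M.~Bhargava and A.~Shankar \cite{BS3,BS5}. For general $p$, modular forms of half-integral weight produce twists with $\Sha[p]=0$, but the resulting lower bounds are far from positive density (see \cite{KO}). The recent theorem of H.~Geng and S.~Zhai \cite{GZ}, that $\mu_p(E)=0$ for all large $p$, concerns a fixed curve and does not decide whether its rank grows.

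In this article we prove the Mordell--Weil form of both predictions, unconditionally, in families of quadratic twists. Let $E$ have full rational $2$-torsion and no rational cyclic subgroup of order $4$, and write $E^D$ for its twist by a squarefree integer $D$. We sort the integers $D$ into classes by their images in $\Q_v^\times/\Q_v^{\times2}$ at finitely many places. The theorem applies to the classes that we call \emph{admissible}. This is a condition at $2$ and $\infty$, which does not involve $p$ (Definition \ref{def:adm}). It holds for at least half of all $D$, and for every positive $D$ when $E$ is the congruent number curve.

\begin{mainthm}
Let $\cD$ be an admissible class. There are constants $c,C>0$ such that, for every odd prime $p$, the set
\[
\{D\in\cD : E^D(\Qc)=E^D(\Q)\}
\]
has lower density at least $c$ and upper density at least $1-C\,\dfrac{\log p}{p}$ in $\cD$.
\end{mainthm}

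This is Theorem \ref{main}. We know of no earlier result of positive density in a quadratic twist family for any $p\geq5$. Combined with the work of A.~Smith \cite{Smith}, it gives the corresponding statements about the finiteness of $E^D(\Qc)$ (see Corollary \ref{cor:KR}). In particular, for every odd $p$, a positive proportion of squarefree integers are not areas of right triangles with sides in $\Qc$. For the congruent number curves we also show that, with positive density, $L(E^D,\psi,1)\neq0$ for \emph{every} finite order character $\psi$ of $\Gal(\Qc/\Q)$. The $p$-primary Selmer group is then finite in every layer (see Theorem \ref{thm:cong}). We do not prove that it is trivial, and the conjecture of \cite{KR} in its original form remains open.

The proof avoids $\Sha[p]$ by carrying out a $2$-descent in all layers at once. Let $D\leq X$. In the layer of degree $p^n$, the new part of the $2$-Selmer group is controlled by the prime factors of $D$ that split completely, and there are about $p^{-n}\log\log X$ of these. When there are none, a theorem of L.~Washington \cite{Wash} shows that the new part vanishes, provided $n$ is large. When there are many, it is the kernel of a large matrix over a finite field containing the $p^n$-th roots of unity. We show that this matrix is singular with probability at most about $p^{-n}$. The estimate has to be uniform in fields of degree up to a small multiple of $\log\log X$, and precise enough for the sum over $n$ to be less than $1$.

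Washington's theorem was first applied to Mordell--Weil groups by K.~Rubin and A.~Wiles \cite{RW}; see also \cite[\S5]{Gre}. The division of a Selmer moment into linked and unlinked terms goes back to D.~R.~Heath-Brown \cite{HB}. Moments of $2$-Selmer groups have since been computed for many fixed Galois modules, see \cite{Kane,SmithII,MP,BFM}. Our bilinear estimate uses a device familiar from the work of J.~Friedlander, H.~Iwaniec, Mazur and Rubin \cite{FIMR}, with the dependence on the field made explicit.

\section{Background and Preliminaries}

\subsection{}
Throughout, $p$ is an odd prime and $\Q_n$ is the subfield of $\Qc$ of degree $p^n$. Let $\cP_n$ be the set of primes that split completely in $\Q_n$, that is, the primes $w$ with $w^{p-1}\equiv1\pmod{p^{n+1}}$. These sets decrease with $n$, and their least elements tend to infinity.

When a layer $n\geq1$ is fixed, we write $F=\Q_n$, $q=p^n$ and $G=\Gal(F/\Q)$. Choose an injective character $\chi:G\to\overline{\F}_2^{\times}$, and put $k=\F_2(\chi)$ and $Q=\#k$. The trace from $k$ to $\F_2$ is denoted by $\Tr$. The ring $\F_2[G]$ is a product of fields, and $\chi$ identifies one of them with $k$. For an $\F_2[G]$-module $M$, let $M_\chi$ be the corresponding direct summand. It is a $k$-vector space, and $M\mapsto M_\chi$ is exact.

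Call the layer \emph{unitary} if $k$ has an automorphism $a\mapsto\bar a$ with $\bar\chi=\chi^{-1}$. In that case $Q=Q_0^2$, $\bar a=a^{Q_0}$ and $q\mid Q_0+1$. Otherwise call the layer \emph{linear}. Set $\kappa_n=Q_0+1$ in the unitary case and $\kappa_n=2$ in the linear case. Since $Q_0\geq q-1$ in the first case and $Q\geq q+1$ in the second,
\begin{equation}\label{kappa}
\frac{\kappa_n-1}{Q-1}\leq\beta(q):=\frac{q-1}{q(q-2)}.
\end{equation}

For a place $v$ of $\Q$, let $\cH_v$ be $(F\otimes\Q_v)^\times$ modulo squares. Let $A$ be either $\mathbb{G}_m$ or an elliptic curve over $\Q$ with full rational $2$-torsion. Then
\begin{equation}\label{localdim}
\dim_k\big(A(F\otimes\Q_v)/2\big)_\chi=
\begin{cases}
1&\text{if }v=\infty,\\
2\cdot\mathbf 1_{v\in\cP_n}+\mathbf 1_{v=2}&\text{if }v\text{ is finite.}
\end{cases}
\end{equation}
Indeed, at $\infty$ the module is $\F_2[G]$. At a finite place with decomposition group $G_v$, it consists of two copies of $\F_2[G/G_v]$ and, if $v=2$, one copy of $\F_2[G]$. The first two come from the $2$-torsion of the curve, or from the valuation and $\pm1$. The last comes from the logarithm.

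\subsection{}
Washington \cite{Wash} proved that, for a prime $l\neq p$, the $l$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian field. We use the case $l=2$.

\begin{Lemma}\label{lem:wash}
\begin{enumerate}
\item There is a finite set $S_0$ of places of $\Q$ such that the ring of $S_0$-integers of $\Q_n$ has odd class number for every $n$.
\item Let $\cU\subset F^\times/F^{\times2}$ consist of the classes with even valuation at every prime. For all large $n$, both $\cU_\chi\to\cH_\infty$ and $\cU_\chi\to\cH_2$ are injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C_n$ be the $2$-part of the narrow class group of $\Q_n$. As $\Q_n(i)/\Q_n$ ramifies at $2$, the group $C_n$ is a quotient of the class group of $\Q_n(i)$. Hence its order is bounded. The map $C_{n-1}\to C_n$ is injective because $p$ is odd, so it is bijective for large $n$. This gives (1). It also shows that, for large $n$, the subgroup of order $p$ of $G$ acts trivially on $C_n$.

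For such $n$, the space $\cU_\chi$ is the $\chi$-part of the units modulo squares, and it has dimension $1$. The cokernel of the signature map on units embeds in $C_n$. So $\cU_\chi\to\cH_{\infty,\chi}$ is surjective, and therefore injective. A class in the kernel of $\cU\to\cH_2$ defines an extension unramified at all finite places. This kernel thus embeds in $\operatorname{Hom}(C_n,\F_2)$, whose $\chi$-part is zero.
\end{proof}

\subsection{}
Fix integers $e_1<e_2<e_3$, put $e_{ij}=e_i-e_j$, and let
\[
E^D:\ y^2=(x-De_1)(x-De_2)(x-De_3),\qquad E=E^1 .
\]
We assume that $E$ has no rational cyclic subgroup of order $4$. Equivalently, none of $e_{12}e_{13}$, $e_{21}e_{23}$ and $e_{31}e_{32}$ is a square.

Let $S$ be a finite set of places containing $2$ and $\infty$. A \emph{class} $\cD$ is the set of squarefree integers with a prescribed image in $\prod_{v\in S}\Q_v^\times/\Q_v^{\times2}$. For a set $\mathcal S$ of integers, write $\mathcal S(X)=\{D\in\mathcal S:|D|\leq X\}$.

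\begin{Definition}\label{def:adm}
Let $\phi$ be the $2$-isogeny on $E^D$ whose kernel is generated by the point of order $2$ with the smallest $x$-coordinate. We call $D$ \emph{admissible} if $\phi$ pulls a N\'eron differential back to a N\'eron differential.
\end{Definition}

The pull-back is always $1$ or $2$ times a N\'eron differential. So admissibility depends only on the sign of $D$ and its image in $\Q_2^\times/\Q_2^{\times 2}$, and we may speak of admissible classes.

Over any field $K$ of characteristic zero, let $\delta_i:E^D(K)/2\to K^\times/K^{\times2}$ be the descent map given by $x-De_i$. Any two of these maps are jointly injective. We use $(\delta_1,\delta_2)$ to regard $\Sel_2(E^D/F)$ as a subgroup of $(F^\times/F^{\times2})^2$.

\begin{Lemma}\label{lem:adm}
\begin{enumerate}
\item For each element of $\Q_2^\times/\Q_2^{\times2}$, at least one of the two signs is admissible.
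\item For $E:y^2=x^3-x$, every positive $D$ is admissible.
\item For all $n$ large in terms of $E$ and $p$, and all admissible $D>0$, the map $\delta_1$ is injective on $(E^D(F\otimes\Q_2)/2)_\chi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K/\Q_2$ be unramified of degree $d$, and let $\phi_i:E^D\to E_i$ have kernel generated by $(De_i,0)$. The image of $\delta_i$ is isomorphic to $E^D(K)/\hat\phi_iE_i(K)$. By \cite[Lemma 3.8]{Sch}, its order is
\[
2\,a_i^{\,d}\;c(E^D/K)/c(E_i/K).
\]
Here $a_i\in\{1,2\}$ is the multiplier of the dual isogeny $\hat\phi_i$ on N\'eron differentials, and the Tamagawa numbers are bounded independently of $d$. Admissibility means $a_1=2$ if $D>0$, and $a_3=2$ if $D<0$. The map $(\delta_1,\delta_3)$ is injective on a group of order $2^{d+2}$, so $a_1$ and $a_3$ are not both $1$. This proves (1).

If $a_1=2$, the cokernel of $\delta_1$ over $K$ has bounded order, as $\#K^\times/K^{\times2}=2^{d+2}$. The order of $\chi$ on the decomposition group at $2$ tends to infinity with $n$. Hence $\delta_1$ is surjective on $\chi$-parts for large $n$, and then it is injective by \eqref{localdim}. Only eight curves over $\Q_2$ are involved, so (3) follows.

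In (2), the isogeny goes from $y^2=x(x^2-3Dx+2D^2)$ to $y^2=x(x^2+6Dx+D^2)$, and it preserves $dx/y$ up to sign. The discriminants $2^6D^6$ and $2^9D^6$ have $2$-adic valuation at most $15$, while the conductor is divisible by $2^5$. So both models are minimal at $2$.
\end{proof}

Replacing $E$ by $E^{-1}$ if necessary, \emph{we assume from now on that $D>0$}. We enlarge $S_0$ so that it contains $S$, the prime $p$, and the primes dividing $e_{12}e_{13}e_{23}$.

\section{Results for a fixed twist and varying layer}

For each $n\geq1$, put
\[
\Sel^{(n)}(D):=\Sel_2(E^D/\Q_n)_\chi .
\]

\begin{Lemma}\label{lem:rank}
With finitely many exceptions, if $\Sel^{(n)}(D)=0$ for all $n\geq1$, then $E^D(\Qc)=E^D(\Q)$.
\end{Lemma}

\begin{proof}
Suppose the rank grows from $\Q_{n-1}$ to $\Q_n$. Then $E^D(\Q_n)\otimes\Q$ contains the irreducible representation $\Q(\mu_q)$ of $G$. Thus $(E^D(\Q_n)/2)_\chi\neq0$, contrary to hypothesis.

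By a theorem of K.~Ribet \cite{Rib}, the torsion subgroup of $E(\Q^{\mathrm{ab}})$ is finite. A torsion point of $E^D(\Qc)$ of order greater than $2$ gives a point of this finite group, and the action of $\Gal(\overline\Q/\Qc)$ on that point determines $D$. So for all but finitely many $D$, the torsion subgroup of $E^D(\Qc)$ is $E^D[2]$. For $P\in E^D(\Q_n)$, the map $\sigma\mapsto\sigma P-P$ is then a homomorphism from a group of odd order to $E^D[2]$. Hence $P\in E^D(\Q)$.
\end{proof}

\subsection{Layers in which no prime factor splits}

\begin{Th}\label{thm:high}
There is an integer $n_0=n_0(E,p)$ with the following property. If $n\geq n_0$, and $D$ is admissible with no prime factor in $\cP_n$, then $\Sel^{(n)}(D)=0$.
\end{Th}

\begin{proof}
Take $n$ so large that Lemmas \ref{lem:wash}(2) and \ref{lem:adm}(3) apply, and no prime dividing $2e_{12}e_{13}e_{23}$ lies in $\cP_n$. Let $(c_1,c_2)\in\Sel^{(n)}(D)$. Above a prime of $\cP_n$, the curve has good reduction, so the $c_i$ have even valuation. Above any other prime $v$, the valuations modulo $2$ lie in $\F_2[G/G_v]_\chi=0$. Hence $c_1,c_2\in\cU_\chi$.

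On real points $x-De_1\geq0$, so $c_1$ is totally positive. By Lemma \ref{lem:wash}, it is trivial. Lemma \ref{lem:adm}(3) now shows that $c_2$ is trivial in $\cH_2$. By Lemma \ref{lem:wash} again, $c_2$ is trivial.
\end{proof}

\subsection{Layers in which many prime factors split}\label{sec:many}

Fix $n\geq1$. For each $w\in\cP_n\setminus S_0$, choose a prime $\fw$ of $F$ above $w$. By Lemma \ref{lem:wash}(1), we may also choose $\alpha_w\in F^\times$ with odd valuation at $\fw$ and valuation zero at every other prime outside $S_0$.

For a prime $\mathfrak v\mid w$ and $c\in F^\times$, let $[c]_{\mathfrak v}\in\F_2$ be the quadratic residue symbol of $cw^{-\ord_{\mathfrak v}c}$ modulo $\mathfrak v$, written additively. For rational $c$ we simply write $[c]_w$. Put
\[
\nu_w(c)=\sum_{\sigma\in G}\ord_{\sigma\fw}(c)\,\chi(\sigma),\qquad
u_w(c)=\sum_{\sigma\in G}[c]_{\sigma\fw}\,\chi(\sigma).
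\]
These maps factor through a $k$-linear isomorphism $(\nu_w,u_w):\cH_{w,\chi}\to k^2$. Finally, put $s(w,w')=u_w(\alpha_{w'})$.

For a set $\Sigma$ of places, let $(\ ,\ )_\Sigma$ be the sum of the additive Hilbert symbols above $\Sigma$. The product formula gives
\[
[\alpha_{w'}]_{\sigma\fw}+[\alpha_w]_{\sigma^{-1}\fw'}+\mathbf 1_{\sigma\fw=\fw'}[-1]_w=(\sigma\alpha_w,\alpha_{w'})_{S_0}.
\]
Multiplying by $\chi(\sigma)$ and summing, we obtain
\begin{equation}\label{recip}
s(w,w')=\sum_\sigma[\alpha_w]_{\sigma\fw'}\,\chi(\sigma)^{-1}+\mathbf 1_{w=w'}[-1]_w+h_w(\alpha_{w'}).
\end{equation}
Here $h_w(c)=\sum_\sigma(\sigma\alpha_w,c)_{S_0}\,\chi(\sigma)$ is a $k$-linear form in the image of $c$ in $\bigoplus_{v\in S_0}\cH_{v,\chi}$. In a unitary layer, the sum in \eqref{recip} equals $\overline{s(w',w)}$.

Now suppose that $w\mid D$. At each prime above $w$, the image of $(\delta_1,\delta_2)$ has order $4$. It is generated by the images $(De_{21},e_{21}e_{23})$ and $(e_{12}e_{13},De_{12})$ of the $2$-torsion points. So the Selmer condition at $w$, for a column vector $c=(c_1,c_2)$ in the $\chi$-part, is
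\begin{equation}\label{localcond}
u_w(c)=\big(B_w+[D/w]_w\big)\,\nu_w(c),\qquad
B_w=\begin{pmatrix}[e_{21}]_w&[e_{12}e_{13}]_w\\ [e_{21}e_{23}]_w&[e_{12}]_w\end{pmatrix}.
\end{equation}
Note that $\tr B_w=[-1]_w$. The matrix $B_w$ depends only on the Frobenius of $w$ in $\Q(\sqrt{-1},\sqrt{e_{12}},\sqrt{e_{13}},\sqrt{e_{23}})$. Let $\cB$ be the set of matrices attached in this way to the automorphisms of that field. The field is linearly disjoint from $\Qc$, so each $B\in\cB$ occurs with relative density at least $1/16$ in every $\cP_n$.

\begin{Lemma}\label{lem:burn}
The set $\cB$ generates $M_2(k)$ as a $k$-algebra.
\end{Lemma}

\begin{proof}
Complex conjugation gives the matrix $\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$, whose eigenlines are spanned by $(0,1)$ and $(1,1)$. The first is stable under $\cB$ only if $e_{12}e_{13}$ is a square, and the second only if $e_{13}e_{23}$ is a square. So $\cB$ has no common eigenline over $\overline\F_2$, and Burnside's theorem applies.
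\end{proof}

Let $w_1,\dots,w_t$ be distinct prime factors of $D$ in $\cP_n\setminus S_0$. Let $\Sigma$ consist of $S_0$ and the remaining prime factors of $D$ in $\cP_n$. Write $\cU_\Sigma$ for the $\Sigma$-units of $F$ modulo squares, and set
\[
U=\cU_{\Sigma,\chi},\qquad H=\bigoplus_{v\in\Sigma}\cH_{v,\chi},\qquad r=2+2\,\#(\Sigma\cap\cP_n).
\]
Let $H_E\subset H^2$ be the subspace given by the Selmer conditions at $\Sigma$. By \eqref{localdim} and the unit theorem,
\begin{equation}\label{dims}
\dim U^2=\dim H=\dim H_E=r.
\end{equation}

At a prime outside $S_0\cup\cP_n$ we have $\cH_{v,\chi}=0$, so such primes impose no condition. Write $\alpha_i$ for the $\chi$-component of $\alpha_{w_i}$, and $a_i$ for its image in $H$. Every element of $\Sel^{(n)}(D)$ is uniquely of the form $c_0+\sum_ix_i\alpha_i$, with $c_0\in U^2$ and $x_i\in k^2$. Define
\[
V=\Big\{(c_0,x)\in U^2\times(k^2)^t:\ \text{the image of }c_0+\sum_i x_i\alpha_i\text{ in }H^2\text{ lies in }H_E\Big\}.
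\]
By \eqref{localcond}, the group $\Sel^{(n)}(D)$ is the kernel of the map $\Phi:V\to(k^2)^t$ with components
\begin{equation}\label{Phi}
\Phi_j(c_0,x)=u_{w_j}(c_0)+\sum_i s(w_j,w_i)\,x_i+\big(B_{w_j}+[D/w_j]_{w_j}\big)x_j .
\end{equation}

We say that $w_1,\dots,w_t$ \emph{detect the $\Sigma$-units} if no non-trivial element of $\cU_{\Sigma,\chi}$ or of $\cU_{\Sigma,\chi^{-1}}$ is a square at all primes above $w_1\cdots w_t$. By the product formula,
\begin{equation}\label{unitrecip}
[b]_{\sigma\fw_i}=(b,\sigma\alpha_{w_i})_\Sigma\qquad\text{for }b\in\cU_\Sigma .
\end{equation}

\begin{Lemma}\label{lem:dimV}
If $w_1,\dots,w_t$ detect the $\Sigma$-units, then $\dim V=2t$.
\end{Lemma}

\begin{proof}
By \eqref{dims}, it suffices to show that $H$ is spanned by the $a_i$ and the image of $U$. Take a character of $H$ that kills their span, and extend it trivially to the other components of $\bigoplus_{v\in\Sigma}\cH_v$. It kills $\cU_\Sigma$, and the $\Sigma$-class number is odd. By class field theory it is of the form $(b,\cdot)_\Sigma$ with $b\in\cU_\Sigma$. As the pairing is $G$-invariant, we may take $b\in\cU_{\Sigma,\chi^{-1}}$. By \eqref{unitrecip}, $b$ is a square above every $w_i$, so it is trivial.
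\end{proof}

Orthogonality of characters gives
\begin{equation}\label{count}
\#\Sel^{(n)}(D)=Q^{-2t}\sum_{(c_0,x)\in V}\ \sum_{y\in(k^2)^t}(-1)^{\Tr\sum_jy_j\cdot\Phi_j(c_0,x)} .
\end{equation}
Call a term \emph{unlinked} if, for all $i\neq j$,
\[
y_j\cdot x_i=0\quad\text{(linear layer)},\qquad
y_j\cdot x_i+\overline{y_i\cdot x_j}=0\quad\text{(unitary layer)}.
\]
The remaining terms will cancel on average over $D$. The unlinked terms can be bounded for each $D$ separately.

\begin{Proposition}\label{prop:unlinked}
Suppose that $w_1,\dots,w_t$ detect the $\Sigma$-units, and that each $B\in\cB$ equals $B_{w_j}$ for at least $t_0\geq1$ indices $j$. Then the total contribution of the unlinked terms to \eqref{count} has absolute value at most
\[
\kappa_n+Q^{3r+3-t_0/2}+t^4Q^{r+21-t}.
\]
\end{Proposition}

\begin{proof}
Write $z_i=(x_i,y_i)\in k^2\times k^2$.

\emph{Step 1: reduction to Lagrangians.} In a linear layer, a \emph{Lagrangian} will mean a space $I=M\times M^\perp$, where $M$ is a subspace of $k^2$. There are $Q+3$ of them. In a unitary layer, let $k$ act by $a(x,y)=(ax,\bar ay)$. Then
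\[
\langle z,z'\rangle=y'\cdot x+\overline{y\cdot x'}
\]
is a non-degenerate Hermitian form, and a Lagrangian will mean a maximal isotropic subspace. There are $(Q_0+1)(Q_0^3+1)$ of them. In both cases there are at most $Q^3$ Lagrangians, each has $Q^2$ elements, and two distinct ones share at most $Q$ elements.

Every tuple $(z_i)\in I^t$ is unlinked. We count the unlinked tuples that lie in no $I^t$.

In a linear layer, such a tuple has $y_i\cdot x_i\neq0$ for some $i$. For $j\neq i$, the vectors $x_j$ and $y_j$ lie on the lines $y_i^\perp$ and $x_i^\perp$, and these lines pair non-degenerately. Hence either all these $x_j$ vanish, or all these $y_j$ vanish, or $z_j\neq0$ for only one $j\neq i$.

In a unitary layer, the $z_i$ are pairwise orthogonal, and between one and four of them are non-isotropic. The others span an isotropic subspace of a non-degenerate space of dimension $3$, so they lie on a line.

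In both cases there are at most $t^4Q^{t+20}$ such tuples. Summing over all the sets $I^t$ overcounts their union by at most $Q^{t+6}$. There are $Q^r$ choices of $c_0$. Up to an error of at most $t^4Q^{r+21-t}$, the unlinked contribution is therefore $\sum_IT_I$, where $T_I$ is the part of \eqref{count} with $(z_i)\in I^t$.

\emph{Step 2: the phase on a Lagrangian.} In a linear layer, put $\theta=0$. In a unitary layer, choose $\theta\in k$ with $\theta+\bar\theta=1$. For $B\in\cB$, set
\[
B'=B+\theta\tr B,\qquad g_B(x,y)=\Tr(y\cdot B'x),
\]
and let $\xi=\sum_ix_ia_i\in H^2$. We claim that, on $I^t$, the exponent in \eqref{count} equals
\begin{equation}\label{phase}
\sum_j\Big(g_{B_{w_j}}(z_j)+\Tr\big(y_j\cdot(u_{w_j}(c_0)+\theta h_{w_j}(\xi))\big)\Big).
\end{equation}
In a linear layer this is clear, since $y_j\cdot x_i=0$ for all $i$ and $j$. In a unitary layer, the difference between the two expressions is $\Tr\sum_{i,j}Z_{ji}\,y_j\cdot x_i$, where
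\[
Z_{ji}=s(w_j,w_i)+\theta h_{w_j}(\alpha_{w_i})+\mathbf 1_{i=j}\big(\theta[-1]_{w_j}+[D/w_j]_{w_j}\big).
\]
By \eqref{recip}, the matrix $(h_{w_j}(\alpha_{w_i}))$ is Hermitian, and so is $(Z_{ji})$. On $I^t$ the matrix $(y_j\cdot x_i)$ is Hermitian as well. Thus $\sum Z_{ji}\,y_j\cdot x_i$ is fixed by conjugation, and its trace is zero. This proves the claim.

Fix $c_0$ and the value of $\xi$. There are at most $Q^{3r}$ choices, and they decide whether $(c_0,x)\in V$. Detect the equation $\sum x_ia_i=\xi$ by averaging over additive characters. By \eqref{phase}, the sum over $I^t$ then factors, and
\[
|T_I|\leq Q^{3r}\prod_{j=1}^t\ \max_{\lambda\in\operatorname{Hom}(I,\F_2)}\Big|\frac1{\#I}\sum_{z\in I}(-1)^{g_{B_{w_j}}(z)+\lambda(z)}\Big| .
\]
The square of the $j$-th factor is at most the reciprocal of the index in $I$ of the radical of the polar form of $g_{B_{w_j}}$. That polar form is the trace of a $k$-bilinear or sesquilinear form, so its radical is a $k$-subspace. Hence the factor is at most $Q^{-1/2}$ unless the polar form vanishes on $I$.

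Call $I$ \emph{stable} if the polar form of $g_B$ vanishes on $I$ for every $B\in\cB$. We have shown that the other Lagrangians contribute at most $Q^{3r+3-t_0/2}$ in total.

\emph{Step 3: stable Lagrangians.} In a linear layer, if $M\times M^\perp$ is stable, then $M$ is invariant under $\cB$. By Lemma \ref{lem:burn}, $M=0$ or $M=k^2$.

In a unitary layer, use the $k$-linear coordinates $(x,\tilde x)$, where $\tilde x=J\bar y$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In characteristic $2$ we have $JB^{\mathsf T}J=B+\tr B$, and hence $J\overline{B'}{}^{\mathsf T}J=B'$. So in these coordinates the polar form of $g_B$ is
\[
\Tr\big(y'\cdot B'x+\overline{y\cdot B'x'}\big)=\Tr\big\langle(B'\oplus B')z,z'\big\rangle .
\]
As $I$ is its own orthogonal complement, a stable $I$ is invariant under every $B\oplus B$. By Lemma \ref{lem:burn}, it is either $\{x=0\}$ or $\{\tilde x=\gamma x\}$ for some $\gamma\in k$. The latter space is isotropic only if $\gamma=\bar\gamma$.

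In both cases there are at most $\kappa_n$ stable Lagrangians. For $I=\{x=0\}$, summing over $y$ shows that $T_I$ counts the $(c_0,0)\in V$ with $u_{w_j}(c_0)=0$ for all $j$. Since the $w_j$ detect the $\Sigma$-units, $T_I=1$. On every other stable Lagrangian, $y$ is determined by $x$. So $|T_I|\leq Q^{-2t}\#V=1$, by Lemma \ref{lem:dimV}.
\end{proof}

\section{Results for a fixed prime and varying twist}

Fix $p$, a class $\cD$, and a real number $A\geq10^4$. We let $X\to\infty$, and the terms $o(1)$ may depend on $E$, $p$, $\cD$ and $A$. Put
\[
\cL=\log\log X,\qquad R=\exp(\cL^{10}),\qquad\tau_n=\cL/p^n .
\]
Let $m=m(X)$ be the largest integer with $\tau_m\geq A$. Then $m\to\infty$ and $\tau_{m+1}<A$. Define
\[
\cG=\{D\in\cD(X): D\text{ has no prime factor in }\cP_{m+1}\}.
\]
For $1\leq n\leq m$ we apply \S\ref{sec:many}, taking $w_1,\dots,w_t$ to be the prime factors of $D$ in $\cP_n$ that exceed $R$.

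\begin{Definition}
Let $\cG_n$ be the set of $D\in\cG$ with the following properties.
\begin{enumerate}
\item[(G1)] $t\leq2\cL$ and $r\leq\tau_n/1000$.
\item[(G2)] Each $B\in\cB$ equals $B_{w_j}$ for at least $\tau_n/100$ indices $j$.
\item[(G3)] The primes $w_1,\dots,w_t$ detect the $\Sigma$-units.
\end{enumerate}
\end{Definition}

\begin{Th}\label{technical}
There is a constant $C_S$, depending only on $S$, such that the following hold as $X\to\infty$.
\begin{enumerate}
\item $\#\cG=(e^{-\tau_{m+1}}+o(1))\,\#\cD(X)$.
\item $\#\big(\cG\setminus\bigcap_{n=1}^{m}\cG_n\big)\leq(C_Se^{-A/100}+o(1))\,\#\cG$.
\item Uniformly for $1\leq n\leq m$,
\[
\sum_{D\in\cG_n}\#\Sel^{(n)}(D)\leq\Big(\kappa_n+\frac1{100}\Big)\#\cG_n+O\Big(\frac X{\log X}\Big).
\]
\end{enumerate}
\end{Th}

Parts (1) and (2) are proved in \S\ref{sec:split}, and part (3) in \S\ref{sec:symbols}. We first deduce the main results. Let $\cZ_p$ be the set of $D\in\cD$ such that $\Sel^{(n)}(D)=0$ for all $n\geq1$ and $E^D(\Qc)=E^D(\Q)$.

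\begin{Th}\label{main}
Let $\cD$ be an admissible class. There are constants $c,C>0$, depending only on $S$, such that for every odd prime $p$,
\[
\liminf_{X\to\infty}\frac{\#\cZ_p(X)}{\#\cD(X)}\geq c
\qquad\text{and}\qquad
\limsup_{X\to\infty}\frac{\#\cZ_p(X)}{\#\cD(X)}\geq1-C\,\frac{\log p}p .
\]
The second bound holds along a sequence of values of $X$ that depends only on $p$.
\end{Th}

\begin{proof}
Let $X$ be large. For $D\in\cG$ and $n>m$, Theorem \ref{thm:high} gives $\Sel^{(n)}(D)=0$. Let $n\leq m$. A non-zero $k$-vector space has at least $Q$ elements. So Theorem \ref{technical}(3) and \eqref{kappa} give
\[
\#\{D\in\cG_n:\Sel^{(n)}(D)\neq0\}\leq1.01\,\beta(p^n)\,\#\cG+O(X/\log X).
\]
Put $b_p=1.01\sum_{n\geq1}\beta(p^n)$. Summing over $n\leq m$, and using Lemma \ref{lem:rank} with Theorem \ref{technical}(1) and (2), we find
\begin{equation}\label{final}
\frac{\#\cZ_p(X)}{\#\cD(X)}\geq e^{-\tau_{m+1}}\big(1-b_p-C_Se^{-A/100}\big)-o(1).
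\end{equation}

The function $\beta$ is decreasing, $\beta(3)=2/3$, and $\beta(q)\leq8/(7q)$ for $q\geq9$. Hence
\[
b_p\leq1.01\Big(\frac23+\frac4{21}\Big)<\frac78 .
\]
Choose $A$ with $C_Se^{-A/100}\leq1/16$. Then \eqref{final} gives the first bound, with $c=e^{-A}/16$.

For the second bound, take $A=10^4+100\log p$ and $X=\exp\exp(Ap^m)$, with $m\to\infty$. Then $\tau_{m+1}=A/p$, $e^{-A/100}\leq1/p$ and $b_p\ll1/p$. The result follows from \eqref{final}.
\end{proof}

The next statement is the Mordell--Weil form of the predictions of Kundu and Ray.

\begin{Corollary}\label{cor:KR}
Let $\cD$ be an admissible class in which every twist has root number $+1$. Let $\mathcal J\subset\cD$ be the set of twists of rank $0$, and $\mathcal F_p\subset\mathcal J$ the set of those with $E^D(\Qc)$ finite. Then $\mathcal F_p$ has positive lower density for every odd $p$, and
\[
\lim_{p\to\infty}\left(\limsup_{X\to\infty}\frac{\#\mathcal F_p(X)}{\#\mathcal J(X)}\right)=1 .
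\]
\end{Corollary}

\begin{proof}
Smith has shown that $100\%$ of the twists with root number $+1$ have finite $2^\infty$-Selmer group over $\Q$ \cite[Theorem 1.1 and Corollary 1.3]{Smith}. So $\mathcal J$ has density $1$ in $\cD$. Since $\mathcal J\cap\cZ_p\subset\mathcal F_p$, Theorem \ref{main} applies.
\end{proof}

For the congruent number curve, we can pass from $2$-descent to $L$-values, and from there back to the prime $p$.

\begin{Th}\label{thm:cong}
Let $E^D$ be the curve $y^2=x^3-D^2x$, and let $p$ be any odd prime. Among the positive squarefree $D\equiv1,2,3\pmod8$, there is a set of positive lower density, and of upper density at least $1-O(\log p/p)$, whose elements are prime to $p$ and satisfy the following.
\begin{enumerate}
\item $E^D(\Qc)=E^D[2]$. Thus $D$ is not the area of a right triangle with sides in $\Qc$.
\item $L(E^D,\psi,1)\neq0$ for every finite order character $\psi$ of $\Gal(\Qc/\Q)$.
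\item $\Sel_{p^\infty}(E^D/\Q_n)$ is finite for every $n\geq 0$.
\item Suppose that $p\equiv1\pmod4$. Then the characteristic element of $\Sel_{p^\infty}(E^D/\Qc)^\vee$ has no zero of the form $\zeta-1$ with $\zeta\in\mu_{p^\infty}$. Moreover, there is an integer $\nu$ such that for all large $n$,
\[
\#\Sha(E^D/\Q_n)[p^\infty]=p^{\,\mu_p(E^D)p^n+\lambda_p(E^D)n+\nu}.
\]
\end{enumerate}
\end{Th}

\begin{proof}
Here $e_{12}e_{13}=e_{31}e_{32}=2$ and $e_{21}e_{23}=-1$, so our standing hypothesis holds. The integers in question form a union of classes for $S=\{2,\infty\}$. These classes have root number $+1$, and they are admissible by Lemma \ref{lem:adm}.

Take the $D\in\cZ_p$ that are prime to $p$ and have finite $2^\infty$-Selmer group over $\Q$. By Smith's theorem, the last condition removes a set of density zero. The lower density is positive by Theorem \ref{main} with $S=\{2,p,\infty\}$. The upper density is as claimed by Theorem \ref{main} with $S=\{2,\infty\}$, since the multiples of $p$ have relative density $O(1/p)$. The torsion subgroup of $E^D(\Q)$ is $E^D[2]$, so (1) holds.

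We use the converse theorem of A.~Burungale and Y.~Tian \cite[Theorem 3.1]{BT}. It applies to a CM newform of even weight on $\Gamma_1(N)$ and to any prime of its coefficient field. It says that if the Bloch--Kato Selmer group at the central point vanishes, then the central value is non-zero.

This gives (2) for trivial $\psi$. Let $n\geq1$. The group $\Sel_2$ maps onto the $2$-torsion of $\Sel_{2^\infty}$, so the component of $\Sel_{2^\infty}(E^D/\Q_n)$ belonging to $\chi$ is zero. Hence the Bloch--Kato Selmer group of the twist of $E^D$ by some character of order $p^n$ vanishes at a prime above $2$. That twist is a CM newform, so $L(E^D,\psi,1)\neq0$ for one $\psi$ of order $p^n$. All such $\psi$ are Galois conjugate, and by \cite{Shi} the corresponding values vanish simultaneously. This proves (2).

Kato's theorem \cite[Corollary 14.3]{Kato}, that $L(E^D,\psi,1)\neq0$ forces the $\psi$-part of the Selmer group to be finite, gives (3). For $p\equiv1\pmod 4$ the reduction is good and ordinary. So (4) follows from (3), by Mazur's control theorem and \cite[Theorem 1.10]{Gre}.
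\end{proof}

It is natural to expect more.

\begin{Conjecture}
For every elliptic curve $E_{/\Q}$ and every odd prime $p$, we have $E^D(\Qc)=E^D(\Q)$ for $100\%$ of squarefree $D$.
\end{Conjecture}

\begin{Remark}
Three things separate Theorem \ref{main} from this conjecture. In the low layers, one would need higher descents. In the layers with $\tau_n$ close to $1$, there is often a single split prime $w$, and \eqref{Phi} is governed by $s(w,w)$. This is a combination of spins in the sense of \cite{FIMR}, in a field whose degree grows with $X$. Our argument uses no information on their distribution, which is why the second bound in Theorem \ref{main} concerns upper density. Finally, for general $E[2]$, one would need a substitute for Washington's theorem.
\end{Remark}

It remains to prove Theorem \ref{technical}.

\subsection{Average results on split prime factors}\label{sec:split}

We use two standard estimates. First, let $f$ be a multiplicative function with values in $[0,1]$, supported on squarefree integers. Then, with an absolute implied constant \cite[Theorem 01]{HT},
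\begin{equation}\label{HT}
\sum_{d\leq x}f(d)\ll x\exp\Big(-\sum_{w\leq x}\frac{1-f(w)}w\Big).
\end{equation}
Here and below, $w$ runs over primes.

Second, let $w_0$ be the least prime in a reduced residue class $a$ modulo $M$. Uniformly for $x\geq M\geq3$, we have \cite[Theorem 1]{Pom}
\[
\sum_{\substack{w\leq x\\ w\equiv a\ (M)}}\frac1w=\frac{\log\log x}{\varphi(M)}+O\Big(\frac1{w_0}+\frac{\log M}{\varphi(M)}\Big).
\]
The conditions $w\in\cP_n$ and $B_w=B$ define a bounded number of classes modulo $8|e_{12}e_{13}e_{23}|p^{n+1}$. So for $x\geq R$ and $n\leq m+1$,
\begin{equation}\label{mertens}
\sum_{\substack{w\leq x,\ w\in\cP_n\\ B_w=B}}\frac1w=\delta_B\frac{\log\log x}{p^n}+O(\eta_n).
\end{equation}
Here $\delta_B\geq1/16$, $\sum_B\delta_B=1$, and $(\eta_n)$ is a sequence, independent of $X$, which tends to $0$. In particular $\eta_{m+1}=o(1)$. Also $\eta_n=o(\tau_n)$ uniformly for $n\leq m$, because $\tau_n\geq1$, and $\tau_n\to\infty$ for each fixed $n$.

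We also need an upper bound of Chebotarev type that is uniform in the field.

\begin{Lemma}\label{lem:stark}
Let $K$ be a number field with absolute discriminant $d_K$, and let $\max(3,d_K)\leq y\leq X$. With an absolute implied constant,
\[
\sum_{\substack{y<w\leq X\\ w\text{ splits completely in }K}}\frac1w\leq\frac{\log\log X}{[K:\Q]}+O(1).
\]
\end{Lemma}

\begin{proof}
For $1<s\leq2$, the Hadamard factorization of $\zeta_K$ gives (as in \cite{Stark})
\[
[K:\Q]\sum_{w\text{ split}}\frac{\log w}{w^s}\leq-\frac{\zeta_K'}{\zeta_K}(s)\leq\frac1{s-1}+1+\frac12\log d_K,
\]
since the zeros and the gamma factors contribute negatively. Integrating from $1+1/\log X$ to $1+1/\log y$, we get
\[
[K:\Q]\sum_{w\text{ split}}\frac{w^{-1/\log X}-w^{-1/\log y}}w\leq\log\log X+O(1).
\]
All terms are non-negative, so we may keep only those with $y<w\leq X$. Replacing their numerators by $1$ changes the sum by at most
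\[
\sum_{w\leq X}\frac{\log w}{w\log X}+\sum_{w>y}w^{-1-1/\log y}=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}(1)]
By \eqref{mertens}, the primes of $\cP_{m+1}$ between $X^{1/\cL}$ and $X$ have reciprocal sum $o(1)$, so they may be ignored. Those up to $X^{1/\cL}$ have reciprocal sum $\tau_{m+1}+o(1)$, which is bounded, and the least of them tends to infinity. For fixed $j$, the proportion of $D\in\cD(X)$ divisible by a product $d$ of $j$ such primes is $(1+o(1))/d$, uniformly in $d$. So the $j$-th term of inclusion--exclusion is $\tau_{m+1}^j/j!+o(1)$. The Bonferroni inequalities give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}(2)]
Put $\ell=(\log\cL)^2$. Call $D$ \emph{typical} if
\begin{itemize}
\item it has at most $2\cL$ prime factors,
\item at most $\ell$ of them are $\leq R$, and
\item none of those $\leq R$ lies in a set $\cP_n$ with $p^n>\ell$.
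\end{itemize}
Note that $\log\log R=10\log\cL=o(\ell)$. By the Hardy--Ramanujan theorem, Markov's inequality and \eqref{mertens}, all but $o(X)$ integers $D\leq X$ are typical.

Let $D$ be typical and $X$ large. If $p^n>\ell$, then $\Sigma=S_0$ and $r=2$. If $p^n\leq\ell$, then $r\leq3\ell$ and $\tau_n\geq\cL/\ell$. In both cases (G1) holds. We claim that the number of typical $D\in\cG$ failing (G2) or (G3) is
\begin{equation}\label{irreg}
\ll X\exp(-\tau_{m+1}-\tau_n/100),
\end{equation}
with an absolute constant. We have $\tau_n\geq3^{m-n}A$ and $\#\cD(X)\gg_SX$. So the theorem follows from part (1), on summing \eqref{irreg} over $n\leq m$.

For (G2), fix $B\in\cB$. By \eqref{mertens}, the primes $w\in\cP_n\setminus\cP_{m+1}$ with $R<w\leq X$ and $B_w=B$ have reciprocal sum at least $(1/24-o(1))\tau_n$. Let $f(w)$ be $e^{-1}$ on these primes, $0$ on $\cP_{m+1}$, and $1$ on all other primes. By \eqref{HT}, the number of $D\in\cG$ with fewer than $\tau_n/100$ such factors is at most
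\[
e^{\tau_n/100}\sum_{D\leq X}f(D)\ll X\exp\Big(-\tau_{m+1}+\frac{\tau_n}{100}-\frac{1-e^{-1}}{24}\tau_n+o(\tau_n)\Big).
\]
This is acceptable, since $(1-e^{-1})/24>1/50$.

For (G3), let $d$ be the product of the prime factors of $D$ that lie in $\cP_n$ and are at most $R$. It determines $\Sigma$, and $d\leq R^\ell$. If (G3) fails, then some $k$-line in $\cU_{\Sigma,\chi}$ or $\cU_{\Sigma,\chi^{-1}}$ consists of classes that are squares above every $w_j$. Choose a generator $b$ of this line, and put $K=F(\sqrt b)$. Then every $w_j$ splits completely in $K$.

The field $K$ has degree $2q$, and $K/F$ is unramified outside $\Sigma$. Since $q\leq\cL$ and $d_F\leq(pq)^q$, we have $d_K\leq y:=\exp(\cL^{13})$. By \eqref{mertens} and Lemma \ref{lem:stark}, the primes of $\cP_n$ in $(y,X]$ that do not split completely in $K$ have reciprocal sum at least $(1/2-o(1))\tau_n-O(1)$. None of them divides $D$. So by \eqref{HT}, a given $d$ and a given line account for
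\[
\ll\frac Xd\exp\big(-(1/2-o(1))\tau_n\big)
\]
values of $D$.

If $p^n>\ell$, then $d=1$ and there are at most two lines. If $p^n\leq\ell$, there are at most $2Q^r\leq2^{3\ell^2+1}$ lines, and $\sum1/d\ll\log R$. Both quantities are then $\exp(o(\tau_n))$. The total is therefore $\ll X\exp(-(1/2-o(1))\tau_n)$. As $\tau_{m+1}\leq\tau_n/3$, this proves \eqref{irreg}.
\end{proof}

\subsection{Average results on residue symbols}\label{sec:symbols}

In this subsection $n\leq m$, so that $q\leq\cL$. Implied constants may depend on $p$ and $S_0$, but not on $n$.

\begin{Lemma}\label{lem:bilinear}
For each $w\in\cP_n$ with $w>R$, let $\gamma_w\in F^\times$ have even valuation outside $S_0\cup\{w\}$ and odd valuation at some prime above $w$. Let $|f(w)|,|f'(w)|\leq1$ and $Y\leq X$. Then
\[
\sum_{\substack{w,w'\in\cP_n,\ w\neq w'\\ w,w'>R,\ ww'\leq Y}}f(w)f'(w')\,(-1)^{[\gamma_w]_{\fw'}}\ll Y\exp(-\cL^5).
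\]
\end{Lemma}

\begin{proof}
Let $M$ be $8$ times the product of the primes in $S_0$. Let $\psi_w$ be the Hecke character of $F(\sqrt{\gamma_w})/F$, regarded as a character modulo $Mw$. Then $\psi_w(\fw')$ is the sign in the sum when $w'\neq w$, and it is zero when $w'=w$.

First consider a sum $\mathcal S$ over $W<w\leq2W$ and $W'<w'\leq2W'$, where $R\leq W,W'\leq X$, with no condition on $ww'$. Let $g$ be the least positive integer with $W'^g\geq W^{6q}$, and put $Z=(2W')^g$. Write
\[
\Big(\sum_{w'}f'(w')\psi_w(\fw')\Big)^g=\sum_{N\fa\leq Z}c(\fa)\psi_w(\fa),\qquad\text{where}\quad\sum_\fa|c(\fa)|^2\leq g!\,W'^g .
\]
H\"older's inequality in $w$, followed by Cauchy's inequality in $\fa$, gives
\[
|\mathcal S|^{2g}\ll W^{2g-2}\,g!\,W'^g\sum_{w,\tilde w}\Big|\sum_\fa\psi_w\psi_{\tilde w}(\fa)\,e^{-N\fa/Z}\Big| .
\]

If $w=\tilde w$, the inner sum is at most $Z^s\zeta(s)^q$ for $1<s\leq2$. Taking $s=1+1/\log Z$, it is $\ll Z(1+\log Z)^q$.

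If $w\neq\tilde w$, the character $\psi_w\psi_{\tilde w}$ is ramified above $w$, so it is non-principal. Rademacher's convexity bound \cite[Theorem 5]{Rad} states that, for a non-principal primitive character $\psi$ of finite order and conductor $\mathfrak f$,
\[
|L(\tfrac12+iu,\psi)|\leq\zeta(3/2)^q\,\big(d_F\,N\mathfrak f\,(2+|u|)^q\big)^{1/2}.
\]
Here $d_F\leq(pq)^q$ and $N\mathfrak f\leq(4MW^2)^q$. The omitted Euler factors contribute $e^{O(q)}$. Express the inner sum as $\frac1{2\pi i}\int L(s,\psi_w\psi_{\tilde w})\Gamma(s)Z^s\,ds$, and move the contour to $\operatorname{Re}s=1/2$. For large $X$, the sum is at most
\[
Z^{1/2}(qW)^qe^{O(q)}\leq Z^{1/2}W^{2q}\leq Z/W .
\]

It follows that
\[
|\mathcal S|\ll\sqrt g\,(1+\log Z)^q\,WW'\,W^{-1/(2g)}.
\]
We have $g\leq7q\log W/\log R$. So the first two factors are $\exp(O(\cL^2))$, while $W^{1/(2g)}\geq\exp(\cL^9/14)$. Hence $|\mathcal S|\ll WW'\exp(-\cL^8)$.

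To treat the condition $ww'\leq Y$, put $\Delta=\exp(-\cL^6)$ and cut the range of $w$ into intervals $(W,(1+\Delta)W]$. On each interval, replace the condition by $w'\leq Y/W$. This adds only pairs with $Y<ww'\leq(1+\Delta)Y$ and $w,w'>R$, of which there are $O(\Delta Y\log X)$. Now cut the range of $w'$ dyadically. We obtain $O(\Delta^{-1}\log^2X)$ sums of the above type, each with $WW'\leq Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}(3)]
For $D\in\cG_n$, insert \eqref{count}. We apply Proposition \ref{prop:unlinked}, with $t\geq t_0=\tau_n/100\geq100$ and $r\leq t_0/10$. The unlinked terms contribute at most
\[
\kappa_n+Q^{3-t_0/5}+t^4Q^{21-9t/10}\leq\kappa_n+\frac1{100}
\]
for each $D$. It remains to show that the other terms, summed over $D\in\cG_n$, contribute $O(X/\log X)$.

Write $D=D_0w_1\cdots w_t$, and sum over ordered tuples with weight $1/t!$. Fix $D_0$ and $t$. This fixes $\Sigma$, and $\#\Sigma\leq\cL$ by (G1). Define the \emph{pattern} of a prime $w$ to be the pair consisting of the images of $\alpha_w$ in $\bigoplus_{v\in\Sigma}\cH_v$ and of $w$ in $\prod_{v\in\Sigma}\Q_v^\times/\Q_v^{\times2}$. There are at most $2^{6q\#\Sigma}$ patterns, and hence $\exp(O(\cL^3))$ lists of $t$ patterns. Fix such a list.

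By quadratic reciprocity and \eqref{unitrecip}, the list determines the matrices $B_{w_i}$ and the space $V$. It also decides whether $D\in\cD$ and whether (G1)--(G3) hold. The only other conditions on the $w_i$ are that they are distinct primes of $\cP_n\setminus\cP_{m+1}$, larger than $R$, with product at most $X/D_0$.

Fix $(c_0,x)\in V$ and $y$ giving a term that is not unlinked, and choose $i\neq j$ for which the defining condition fails. Fix all the primes except $w=w_i$ and $w'=w_j$, and put $a=y_j\cdot x_i$ and $b=y_i\cdot x_j$. By \eqref{Phi}, the part of the exponent in \eqref{count} that involves both $w$ and $w'$ is
\[
\Tr\big(a\,s(w',w)+b\,s(w,w')\big)+\Tr(y_j\cdot x_j)[w]_{w'}+\Tr(y_i\cdot x_i)[w']_w .
\]
Apply \eqref{recip} and quadratic reciprocity. Up to a constant determined by the patterns, this expression equals
\[
\epsilon[w]_{w'}+\sum_{\sigma\in G}\rho(\sigma)[\alpha_w]_{\sigma\fw'},\qquad\rho(\sigma)=\Tr\big(a\chi(\sigma)+b\chi(\sigma)^{-1}\big),
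\]
for a fixed $\epsilon\in\{0,1\}$.

In a linear layer $a\neq0$, and $\chi^{-1}$ is not conjugate to $\chi$. In a unitary layer $\rho(\sigma)=\Tr((a+\bar b)\chi(\sigma))$, and $a+\bar b\neq0$. In both cases $\rho$ is not constant, by the linear independence of characters. Put
\[
\gamma_w=w^\epsilon\prod_{\rho(\sigma)=1}\sigma^{-1}\alpha_w .
\]
The expression above is $[\gamma_w]_{\fw'}$. The valuation of $\gamma_w$ at $\sigma^{-1}\fw$ is $\epsilon+\rho(\sigma)$ modulo $2$, which is odd for some $\sigma$. So Lemma \ref{lem:bilinear} applies, and the sum over $w$ and $w'$ is
\[
\ll\frac X{D_0\prod_{l\neq i,j}w_l}\exp(-\cL^5).
\]

Summing over $D_0$ and the other primes costs a factor $(1+\log X)^t=\exp(O(\cL^2))$. The normalized sum over $(c_0,x)$ and $y$ costs $Q^{2t}=\exp(O(\cL^2))$. The sums over $t$ and the lists of patterns cost $\exp(O(\cL^3))$. The total is
\[
X\exp\big(-\cL^5+O(\cL^3)\big)=O(X/\log X),
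\]
as required.
\end{proof}

\end{document}
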